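\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Mukai duality and the Nahm transform on K3 orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
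\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}
\maketitle

\begin{abstract}
We prove Mukai duality for hyperk\"ahler K3 surfaces and K3 orbifolds without compactness or nonsingularity assumptions. Every four-dimensional instanton moduli space completes, in its $L^2$ metric, to a hyperk\"ahler K3 orbifold whose own dual is the original space. The Nahm transform is invertible, preserves irreducibility, and is a hyperk\"ahler isometry of moduli spaces. It extends to a homeomorphism between the spaces of all ideal instantons.
\end{abstract}

\section{Introduction}

This paper studies the Nahm transform between a hyperk\"ahler K3 surface $X$ and its Mukai dual $X^\vee$ when either space is allowed to be singular.

The differential geometric theory goes back to Braam and van Baal \cite{BvB} for the 4-torus, and to Bartocci, Bruzzo and Hern\'andez Ruip\'erez \cite{BBH} for special K3 surfaces. Li \cite{Li} treats any smooth $X$ with a \emph{compact} four-dimensional moduli space $X^\vee$ of irreducible Hermitian-Yang-Mills (HYM) connections. He shows that an irreducible HYM connection with the same slope and a different Mukai vector has a HYM Nahm transform. He proves Fourier inversion under two more assumptions: the dual family of connections over $X^\vee$ is irreducible, and a vanishing condition holds for the transform. In \cite{Li2} he asks what happens to the duality of K3 fibrations in the presence of singular fibres and reducible connections. We answer the fibrewise part of this question, for orbifold fibres.

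More is known on the algebraic side, starting from Mukai \cite{Mukai}. For a projective K3 surface and a compact fine moduli space of slope stable bundles, Huybrechts \cite{Huy} proves that the transform matches two tilted abelian categories and preserves stability, which essentially disposes of Li's two extra assumptions in that case. Onishi and Yoshioka \cite{OY} show that singular two-dimensional moduli spaces have rational double points. The closest earlier work is Yoshioka's extension of Fourier-Mukai duality to such projective surfaces by means of perverse coherent sheaves \cite{Yoshioka}. These theorems concern one algebraic structure. They do not describe the $L^2$ metric, the universal connection or the transformed connection near the ends of the moduli space, where instantons become reducible or bubble.

The paper is arranged as follows.

Chapter \ref{ch2} sets up instantons on K3 orbifolds. We absorb the slope into a flat twist, so that `instanton' covers HYM connections of a fixed slope. We also prove a convergence lemma for HYM metrics.

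Chapter \ref{ch3} constructs the dual orbifold and its universal connection, by degenerating the smooth duality on the minimal resolution.

Chapter \ref{ch4} treats the Nahm transform. We write $X^\circ$ for the regular part of $X$, and $\Sigma$, $\Sigma^\vee$ for the finite singular sets of $X$, $X^\vee$. The main result is

\begin{thm}\label{main}
(\cf Theorems \ref{dual}, \ref{doubledual}, \ref{nahm}, \ref{inversion}, \ref{isometry}, \ref{homeo} and Proposition \ref{waves})
Let $X$ be a hyperk\"ahler K3 orbifold, possibly smooth, with any twist. Let $M$ be a four-dimensional component of the moduli space of irreducible instantons on $X$.
\begin{enumerate}
\item The completion of $M$ in the $L^2$ metric is a hyperk\"ahler K3 orbifold $X^\vee$, with regular part $M$ and with the same volume as $X$. The universal connection extends smoothly to an orbifold bundle $\cE$ over $(X\times X^\vee)\setminus(\Sigma\times\Sigma^\vee)$. The instantons $\cE^*|_x$ for $x\in X^\circ$ are irreducible, and they exhibit $X$, with its hyperk\"ahler structure, as the dual of $X^\vee$.
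\item Let $F$ be any irreducible instanton on $X$. Either $F$ is a summand of $\cE|_\tau$ for a unique $\tau\in X^\vee$, or its Nahm transform extends to an irreducible instanton $\hat F$ on $X^\vee$ whose inverse Nahm transform is isomorphic to $F$. In the second case the transform is a hyperk\"ahler isometry between the moduli components of $F$ and $\hat F$.
\item The Nahm transform extends to an additive homeomorphism from the space of all ideal instantons on $X$ to that on $X^\vee$. The irreducible summands of $\cE|_\tau$ go to point instantons at $\tau$.
\end{enumerate}
\end{thm}

\begin{rmk}
If $X$ is smooth and $M$ is compact, the first case of (2) means $F\in M$, and the extra assumptions of \cite{Li} hold automatically. Compactness can fail even for smooth $X$. For instance, if $L$ is an ASD line bundle with $c_1(L)^2=-8$, then the Kuranishi model at $\cO\oplus L$ is a cone over $\mathbb{RP}^3$. Corollary \ref{ends} says exactly when the instantons in $M$ can bubble.
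\end{rmk}

\begin{rmk}
We keep two features of \cite{Li}: the moduli space $M$ has dimension four, and all instantons have the same twist. Our inversion isomorphism comes from an adjunction, and we do not extend Li's formula for it in terms of Green operators. Sections \ref{nullobjects} and \ref{local} are a non-algebraic counterpart of results in \cite{Huy}\cite{OY}\cite{Yoshioka}, and borrow their ideas. We give full proofs, since our surfaces are never projective.
\end{rmk}

\section{Instantons on K3 orbifolds}\label{ch2}

Section \ref{twisted} fixes conventions. In Section \ref{generic} we choose a complex structure with no curves, which turns stability into the absence of subsheaves; this device is familiar from \cite{Verbitsky}\cite{HMS}. Section \ref{degeneration} controls HYM metrics as a smooth K3 metric degenerates to an orbifold metric.

\subsection{Twisted instantons and their moduli}\label{twisted}

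A \textbf{K3 orbifold} is a compact connected hyperk\"ahler 4-orbifold $(X,g,\omega_1,\omega_2,\omega_3)$ whose underlying complex surface $|X|$ has a K3 surface as minimal resolution $\pi:\tX\to|X|$. The isotropy group of $x$ is denoted $\Gamma_x\subset SU(2)$. Bundles and sheaves on $X$ are understood in the orbifold sense, so the fibre $V|_x$ of a bundle is a representation of $\Gamma_x$.

Cover $|X|$ by small convex balls, with each singular point in only one of them. A \textbf{twist} is a \v{C}ech 2-cocycle $\beta$ with constant values in $U(1)$. A twisted bundle or sheaf is glued from local pieces by maps with $g_{ab}g_{bc}g_{ca}=\beta_{abc}$. Connections make sense because $\beta$ is constant. An \textbf{instanton} is a twisted Hermitian bundle with an ASD connection. We fix $\beta$, use it also on $\tX$, and usually omit the word `twisted'.

Any closed real 2-form is the first Chern form of a twisted line bundle. Tensoring by such a line bundle identifies the HYM connections of a given slope, in the sense of \cite{Li}, with the instantons for one twist.

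The moduli space of irreducible instantons is smooth of dimension $4-2\chi(F,F)$ at $F$, where $\chi(A,B)=\sum(-1)^i\dim\Ext^i(A,B)$. Its tangent vectors are the solutions of $d_A^+a=0=d_A^*a$. The $L^2$ \textbf{hyperk\"ahler structure} is
\begin{equation}\label{L2}
|a|^2=\frac1{4\pi^2}\int_X|a(x)|^2\,d\mathrm{Vol},\qquad
\omega_i^{L^2}(a,b)=-\frac1{4\pi^2}\int_X\Tr(a\wedge b)\wedge\omega_i ,
\end{equation}
with $I_ia=-a\circ I_i$. A connection is \textbf{triholomorphic} if its curvature $\Theta$ has type $(1,1)$ for $I_1,I_2,I_3$. We write $\Theta_0$ for the trace-free part. On a product, $\Omega$ denotes the mixed component of $\Theta$.

\begin{lem}\label{families}
(compare \cite{Li}, Chapter 3)
Let $N$ be a connected hyperk\"ahler 4-manifold. Let $\cE\to X\times N$ be twisted in both factors, with a triholomorphic unitary connection which is irreducible on each copy of $X$. Then the classifying map from $N$ to the moduli space is triholomorphic, and it pulls $\omega_i^{L^2}$ back to
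\begin{equation}\label{fibreintegral}
\frac1{8\pi^2}\int_X\Tr(\Theta_0\wedge\Theta_0)\wedge\omega_i=c\,\omega_i^N
\end{equation}
for a constant $c\geq0$. Any other such bundle with the same classifying map is $\cE\otimes L$, for a twisted ASD line bundle $L\to N$.
\end{lem}

\begin{proof}
The variation along $u\in TN$ is $a=\iota_u\Omega$, so $d_A^+a=0$. Triholomorphicity gives $I_ia=\iota_{I_iu}\Omega$. Hence $d_A^+I_ia=0$ as well, which implies $d_A^*a=0$. So $a$ is the harmonic representative, and (\ref{L2}) gives the left side of (\ref{fibreintegral}). The pulled back metric is invariant under the $I_i$, so it equals $cg_N$ for a function $c$. The fibre integrals are closed, so $c$ is constant.

Given a second family, identify the two fibrewise, locally over $N$. The connections then differ by a 1-form $\phi$ in the $N$ directions. The form $d_A\phi(u)$ is a difference of two coclosed forms on $X$, so it vanishes. Thus $\phi$ is a scalar 1-form on $N$, and these forms define the connection on $L$.
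\end{proof}

\subsection{Generic complex structures}\label{generic}

Call the complex structure $I_1$ \textbf{generic} if $NS(\tX)$ is orthogonal to $\pi^*[\omega_1]$. A class in $H^2(X,\Q)$ with nonzero self-dual part has type $(1,1)$ for only two complex structures. So all but countably many complex structures are generic, and we rotate to make $I_1$ generic. Then $X$ contains no compact curves.

Let $D(X)$ be the bounded derived category with coherent analytic cohomology. Let $\cA\subset D(X)$ consist of the complexes with $\cH^0$ torsion free, $\cH^1$ of finite support, and no other cohomology. This is a tilt of the category of coherent sheaves, hence the heart of a bounded t-structure. By Serre duality, for $A,B\in\cA$ the groups $\Ext^i(A,B)$ vanish unless $0\le i\le2$, and $\Ext^2(A,B)=\Hom(B,A)^*$.

A holomorphic bundle is \textbf{irreducible} if it has no coherent subsheaf of intermediate rank. This is a bimeromorphic notion, so it passes between $X$ and $\tX$. For a representation $\rho$ of $\Gamma_x$ put
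\[
[x,\rho]=(\cO_x\otimes\rho)[-1]\in\cA ,
\]
where $\cO_x$ is the skyscraper sheaf. We write $[x]=\cO_x[-1]$ for $x\in X^\circ$.

\begin{lem}\label{simples}
(compare \cite{Huy}) Every object of $\cA$ has finite length. The simple objects are the irreducible bundles and the $[x,\rho]$ with $\rho$ irreducible.
\end{lem}

\begin{proof}
A torsion free sheaf $V$ has a filtration whose quotients $V'$ are torsion free with no subsheaf of intermediate rank. In $\cA$ we have exact sequences $0\to(V'^{**}/V')[-1]\to V'\to V'^{**}\to0$. So every object is an iterated extension of the listed ones. A nonzero map between irreducible bundles is an isomorphism, because its determinant cannot vanish on a curve. There are no maps in either direction between bundles and the $[x,\rho]$. Thus every nonzero map between listed objects is an isomorphism, and the Lemma follows.
\end{proof}

The \textbf{constituents} of $T\in D(X)$ are the composition factors of its cohomology objects $H^i_{\cA}(T)$.

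We use the \textbf{McKay equivalence} $\Psi:D(\tX)\to D(X)$ of \cite{KV}\cite{BKR}, given by pullback and pushforward along the reduced fibre product of $\tX$ and $X$ over $|X|$. That this kernel is invertible is a local statement over $|X|$, so it holds in our twisted analytic setting and in families. The functor is the identity over $X^\circ$. The fibre product is birational over $X$ with fibres of dimension at most one, so $\Psi$ takes bundles into $\cA$. In charts it is finite and flat over $\tX$, so $\Psi$ takes points to sheaves of finite support. Testing against points, we see that $\Psi^{-1}$ takes bundles to bundles.

\subsection{Degenerating HYM metrics}\label{degeneration}

A Hermitian metric is \textbf{projectively ASD} if $\Theta_0$ is ASD. This condition allows us to prescribe the metric on the determinant. Besides Uhlenbeck's compactness and removable singularity theorems (\cite{DK}, Chapter 4), which we apply in orbifold charts, we need three known results.

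\begin{itemize}
\item[(F1)] Let K\"ahler classes $\kappa_t$ on a K3 surface converge to $\kappa_0$ with $\kappa_0^2>0$. The curves orthogonal to $\kappa_0$ contract to rational double points, and $\kappa_0$ is the class of a unique Ricci-flat K\"ahler orbifold metric on the contraction. The Ricci-flat metrics in $\kappa_t$ converge to it, smoothly on compact sets away from these curves (\cite{KT}\cite{Kobayashi}; see also \cite{CT}, Theorem 1.6).
\item[(F2)] A stable twisted bundle on a compact K\"ahler manifold admits a HYM metric \cite{Perego}.
\item[(F3)] Hermitian metrics $h$ on a trivial holomorphic bundle over a K\"ahler ball, with $h$, $h^{-1}$ and $\Lambda\Theta_h$ bounded, satisfy interior $C^{1,\alpha}$ bounds (\cite{BS}, Proposition 1). Higher bounds follow if $\Lambda\Theta_h$ is a smoothly bounded scalar.
\end{itemize}

Choose a K\"ahler class $\kappa$ on $\tX$ which is not orthogonal to any nonzero element of $NS(\tX)$. For $t>0$ let $g_t$ be the Ricci-flat metric whose class is proportional to $\pi^*[\omega_1]+t\kappa$ and whose volume is that of $X$. Its hyperk\"ahler forms are $\omega_{i,t}$, with $\omega_{2,t},\omega_{3,t}$ equal to $\omega_2,\omega_3$ on $X^\circ$. By (F1) these structures converge to the given one on $X^\circ$. Since $I_1$ is generic, stability on $\tX$ does not depend on $t$.

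\begin{lem}\label{convergence}
Let $X$ be a K3 orbifold with a generic complex structure, and let K\"ahler metrics $g_k$ converge to $g$ in $C^\infty_{loc}(X^\circ)$. Let $V_k\to V$ in a holomorphic family of bundles on $X$, with $V$ irreducible. Let $h_k$ be metrics on $V_k|_{X^\circ}$ which are projectively ASD for $g_k$, with $\|\Theta_0\|_{L^2}$ bounded. Suppose that $\det h_k$ is the restriction of a fixed smooth metric on the determinant of the family. Then $h_k$ converges in $C^\infty_{loc}(X^\circ)$ to a smooth projectively ASD orbifold metric on $V$, which is the unique one with this determinant.
\end{lem}

\begin{proof}
We follow Donaldson's method of rescaling holomorphic maps (\cf \cite{DK}, Chapter 6). Pass to a subsequence. Away from a finite set $\Sigma'\supset\Sigma$, the Chern connections of $h_k$ converge modulo gauge to a projectively ASD connection, which extends to a bundle $V_\infty$ on $X$. Let $f_k$ be the identity map from $V_k$, with a fixed smooth metric, to $(V_k,h_k)$. Let $K$ be the complement of disjoint coordinate balls $\{|z|<1\}$ around $\Sigma'$, and put $m_k=\sup_K|f_k|$.

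Take a point $z$ in the shell $\{\epsilon\le|z|\le1\}$. The affine complex line through $z$ orthogonal to $z$ meets the closed ball in a disc which stays in the shell and has boundary in $K$. Curvatures are bounded on the shell, so $\log|f_k|+C_\epsilon|z|^2$ is subharmonic on the disc. Hence $|f_k|\le C'_\epsilon m_k$ on the shell.

A subsequence of $f_k/m_k$ therefore converges off $\Sigma'$ to a nonzero holomorphic map $f:V\to V_\infty$. It extends over $X$ by Hartogs' theorem. It is injective since $V$ is irreducible, and is an isomorphism since $X$ has no curves. The condition on $\det h_k$ now forces $m_k$ to have a finite positive limit. So $h_k$ converges off $\Sigma'$ to a smooth projectively ASD metric on $V$.

Near a point of $\Sigma'\cap X^\circ$, the mean curvature of $h_k$ is a bounded scalar. The maximum principle bounds $|f_k|$, the determinant then bounds $|f_k^{-1}|$, and (F3) gives convergence across the point. For uniqueness, the identity map between two such metrics is a holomorphic section of an ASD bundle on $X$, hence parallel, and $\End V=\C$. So the whole sequence converges.
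\end{proof}

\begin{cor}\label{HK}
Suppose the twist admits an instanton $E$ of positive rank. Then irreducible instantons on $X$ correspond bijectively to irreducible holomorphic bundles. In a holomorphic family of such bundles, the projectively ASD metrics with prescribed smooth determinant vary smoothly.
\end{cor}

\begin{proof}
For any sheaf $V$, the class $c_1(E^*\otimes V)$ is rational of type $(1,1)$, so $V$ has degree zero. An irreducible instanton is stable, hence is an irreducible bundle. Conversely, if $V$ is irreducible then $\Psi^{-1}V$ is stable. Apply (F2) for $g_t$ and Lemma \ref{convergence}, using the ASD metric on $\det V$. Smooth dependence follows from the implicit function theorem.
\end{proof}

\section{The Mukai dual of a K3 orbifold}\label{ch3}

Fix a four-dimensional moduli component $M$, and let $E\in M$ have rank $r$. Thus $\chi(E,E)=0$. Section \ref{resolution} embeds $M$ in a compact moduli space $Y$ of bundles on $\tX$. Section \ref{nullobjects} shows that $M$ is the complement of the curves in $Y$, and Section \ref{local} compares bundles on $Y$ with bundles on the orbifold obtained by contracting these curves. In Section \ref{universal} we let $t\to0$ to get the metric and the universal connection.

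\subsection{The dual of the resolution}\label{resolution}

The bundle $\tilde E=\Psi^{-1}E$ is irreducible, hence stable. Let $Y$ be its component in the moduli space of stable bundles on $\tX$. For each $t$ it has an $L^2$ hyperk\"ahler structure $(g_t^\vee,\omega_{i,t}^\vee)$, whose first complex structure does not depend on $t$. Let $\tE\to\tX\times Y$ be a holomorphic universal bundle, twisted also along $Y$. We give its fibres over $Y$ their projectively ASD metrics for $g_t$. The resulting $PU(r)$ connection is the universal connection, and it is triholomorphic (\cite{Li}, Section 2.3). That construction uses only the projective bundle, so the twist plays no role.

\begin{prop}\label{Y}
$Y$ is a K3 surface. The functor $T\mapsto Rp_{Y*}(\tE^*\otimes T)$ is an equivalence $D(\tX)\to D(Y)$, with inverse $K\mapsto Rp_{\tX*}(\tE\otimes K)[2]$. The map
\[
\mu:H^2(\tX,\Q)\to H^2(Y,\Q),\qquad \mu(\alpha)=\tfrac1{2r}c_2(\End\tE)\cup\alpha/[\tX]
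\]
is an isometry, and $\mu[\omega_{i,t}]=[\omega^\vee_{i,t}]$.
\end{prop}

\begin{proof}
Call a stable bundle $V$ proportional to $\tilde E$ if $c_1(\tilde E^*\otimes V)=0$ and $\chi(\tilde E,V)=0$. By Riemann-Roch this means that the Chern characters are proportional, so $\chi(V,V)=0$. Choose such a $V$ of least rank. For the moment let $Y$ denote the moduli component of $V$, and $\tE$ its universal bundle.

Consider an Uhlenbeck limit of points of $Y$, with bundle part $\bigoplus V_j$ and $k$ bubbles. Then $\sum\chi(\tilde E,V_j)=kr$. Each $V_j$ is stable with the slope of $\tilde E$, so $\chi(\tilde E,V_j)\le0$. Hence $k=0$ and all $\chi(\tilde E,V_j)$ vanish. By the choice of $\kappa$, each $V_j$ is proportional to $\tilde E$, and by minimality there is only one. So $Y$ is compact.

We now follow Mukai \cite{Mukai} and Bridgeland \cite{Bridgeland}. Distinct points of $Y$ have no Ext groups. So on $Y\times Y$ the complex $Rp_*\cH om(\tE_1,\tE_2)$, locally a three-term complex of bundles, is exact off the diagonal $\Delta$. As $\Delta$ has codimension two, only the top cohomology survives. As the Kodaira-Spencer map is bijective, we get
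\begin{equation}\label{diagonal}
Rp_*\cH om(\tE_1,\tE_2)\simeq\cO_\Delta[-2].
\end{equation}
Thus the second functor is fully faithful. The first is its left and its right adjoint, so the image is an orthogonal direct summand of $D(\tX)$. This summand contains $V$. It therefore contains the indecomposable objects $\cO_x$, which receive maps from $V$, and so it is everything.

In particular $\tilde E$ has a nonzero Ext group with some member of $Y$. Since $\chi=0$, there is a nonzero homomorphism in one direction, so $\tilde E\in Y$.

Let $\gamma=ch(\tE)e^{-c_1(\tE)/r}$, a class depending only on the projective bundle. Its degree two part is zero and its degree four part is $-\frac1{2r}c_2(\End\tE)$. Apply the family index theorem to (\ref{diagonal}), after tensoring by $\tE|_x\boxtimes\tE^*|_x$ to remove the twist. It shows that $[\Delta]$ is the degree four part of $\int_{\tX}\gamma_1^\vee\gamma_2\,Td(\tX)$. This has no odd K\"unneth components, so $b_1(Y)=0$ and the compact hyperk\"ahler surface $Y$ is K3. The component in $H^2\otimes H^2$ says $\mu\mu^T=1$, so $\mu$ is an isometry. The last assertion is (\ref{fibreintegral}).
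\end{proof}

It follows that $NS(Y)$ is orthogonal to the limit class $\mu\pi^*[\omega_1]$. By (F1), the union $Z$ of all curves in $Y$ contracts under a map $\varpi:Y\to|X^\vee|$, where $(X^\vee,g^\vee,\omega_i^\vee)$ is a K3 orbifold with generic complex structure. It has the same volume as $X$, and $(g_t^\vee,\omega_{i,t}^\vee)\to(g^\vee,\omega_i^\vee)$ on $Y\setminus Z$. We write $Z_p=\varpi^{-1}(p)$.

We \textbf{normalise} $\tE$ as follows. For a small ball $U_a\subset|X^\vee|$ we have $H^2(\varpi^{-1}U_a,\cO^*)=0$. So over $\varpi^{-1}U_a$ there is a universal bundle with no twist along $Y$. Its determinant is $\det\tilde E\boxtimes L_a$. Away from $Z$, the line bundle $L_a$ has a flat metric which is smooth on the orbifold chart. Multiply the gluing maps by $r$-th roots of holomorphic functions so that their determinants become unitary. Their cocycle is then holomorphic and unitary, hence constant. So $\tE^*$ is twisted along $Y$ by a twist of $X^\vee$, which we use for sheaves on $Y$ and $X^\vee$. On $X^\circ\times(Y\setminus Z)$ we give $\det\tE$ the product of the ASD metric on $\det E$ and these flat metrics.

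\subsection{Null objects}\label{nullobjects}

Let $\Phi:D(X)\to D(Y)$ be the composite of $\Psi^{-1}$ and the equivalence in Proposition \ref{Y}. Put $P_y=\Psi(\tE|_y)\in\cA$. Then $\Phi(P_y)=\cO_y[-2]$, and the derived fibre of $\Phi(T)$ at $y$ is $\RHom(P_y,T)$. Applying $\Psi^{-1}$ in families embeds $M$ in $Y$.

A simple object $S\not\simeq E$ has no maps to or from $E$. So $\chi(E,S)\le0$ for every simple $S$.

\begin{Def}
A simple object $S\in\cA$ is \textbf{null} if $\chi(E,S)=0$.
\end{Def}

Since $\chi(E,P_y)=0$, all constituents of $P_y$ are null. So if $S$ is not null, $\Ext^i(P_y,S)=0$ for $i\ne1$ and for every $y$. Hence
\[
G_S=\Phi(S)[1]
\]
is a bundle on $Y$, of rank $-\chi(E,S)$. For example $G_{[x]}=\tE^*|_x$.

For the same reason, if $P_y$ is simple and is not a constituent of $T\in D(X)$, then near $y$
\begin{equation}\label{exact}
\cH^{i+1}\Phi(T)=\cH^1\Phi(H^i_{\cA}T)\ \text{ is locally free of rank }-\chi(E,H^i_{\cA}T).
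\end{equation}
Moreover $\cH^1\Phi$ is exact near $y$ on objects of $\cA$ without the constituent $P_y$.

\begin{prop}\label{null}
\begin{enumerate}
\item If $S$ is null, then $\Phi(S)$ is supported in one fibre of $\varpi$.
\item $P_y$ is simple if and only if $y\notin Z$. Thus $M=Y\setminus Z$.
\item If $S$ is not null, then $G_S$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be null. Since $\chi(P_y,S)=0$, the point $y$ lies in the support of $\Phi(S)$ exactly when $S$ is a subobject or a quotient of $P_y$. So the support misses some points of $M$. It is connected because $\End S=\C$. This proves (1). If the support is a point $y$, then $\Phi(S)$ is a shift of $\cO_y$, since it has only scalar endomorphisms and no negative self-extensions (\cite{HuyBook}, Lemma 4.5). In that case $S\simeq P_y$.

Suppose $P_y$ is not simple, and take a simple subobject $S$. The support of $\Phi(S)$ must then contain a curve through $y$, and no $P_{y'}$ on this curve is simple. So the non-simple locus is a union of curves. Suppose that some irreducible curve $C$ is not in this locus. Apply (\ref{exact}) to $T=\Phi^{-1}\cO_C$ at a general point of $C$. It says that $\cO_C$ is locally free on $Y$ near that point, which is absurd. So the $P_y$ with $y\notin Z$ are exactly the simple ones. They form a connected holomorphic family of irreducible bundles containing $M$, and (2) follows from Corollary \ref{HK}.

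For (3), write a subsheaf $K\subset G_S$ as $\Phi(T)[1]$, so that the inclusion comes from a map $T\to S$. The induced map $H^0_{\cA}T\to S$ is zero or surjective. By (\ref{exact}), the inclusion is generically zero or generically surjective.
\end{proof}

\subsection{The local picture at a singular point}\label{local}

Fix $p\in\Sigma^\vee$, with group $\Gamma$, and let $R$ be the local ring of $|X^\vee|$ at $p$. Let $D_p\subset D(Y)$ consist of the complexes supported on $Z_p$. If $\Phi(T)\in D_p$, then all constituents of $T$ are null by (\ref{exact}). Null objects over different points of $X^\vee$ have no Ext groups, so $T$ splits accordingly, and all its constituents lie over $p$. Therefore
\[
\cB=\Phi(\cA)[2]\cap D_p
\]
is the heart of a bounded t-structure on $D_p$. It has finite length and contains $\cO_y$ for $y\in Z_p$. Its simple objects are the $\Phi(S)[2]$ with $S$ null over $p$.

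Following the idea of \cite{VdB}\cite{Yoshioka}, call a germ $G$ of a bundle along $Z_p$ \textbf{projective} if $\Ext^i(G,B)=0$ for all $i\neq0$ and $B\in\cB$. Every $G_S$ is projective, because distinct simple objects of $\cA$ have only $\Ext^1$. The \textbf{hull} $\bar G$ is the unique orbifold bundle which agrees with $G$ away from the curves. It is obtained by pushing $G$ down, pulling back to the orbifold chart and taking the double dual.

\begin{lem}\label{hull}
For projective germs $G,G'$ we have $\Ext^i(G',G)=0$ for $i>0$, and $\Hom(G',G)=\Hom(\bar G',\bar G)$. A holomorphic family of projective germs over a manifold is locally constant, so its hulls form a holomorphic family of orbifold bundles.
\end{lem}

\begin{proof}
Let $\Kos$ be the Koszul complex of a system of parameters $f_1,f_2$ of $R$, placed in degrees $-2,-1,0$. Put $K=G\otimes\Kos\in D_p$. For $B\in\cB$, the complex $\RHom(K,B)$ lies in degrees $0,1,2$. By Serre duality so does $\RHom(B,K)$. The absence of negative Ext groups in both directions gives $K\in\cB$.

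Hence $\RHom(G',G)\otimes\Kos=\RHom(G',K)$ lies in degree zero. By Nakayama's lemma, $\RHom(G',G)$ is a single $R$-module, and then $f_1,f_2$ is a regular sequence on it. So this module is reflexive. It agrees away from $p$ with the reflexive module $\Hom(\bar G',\bar G)$, so the two are equal.

In a family $G_s$, the vanishing just proved and base change show that the identity of $G_{s_0}$ extends to a holomorphic family of maps $G_{s_0}\to G_s$. These are isomorphisms near $Z_p\times\{s_0\}$.
\end{proof}

By the Leray spectral sequence we obtain, for non-null $S$ and $S'$, isomorphisms compatible with composition
\begin{equation}\label{parseval}
\Ext^*_X(S,S')=\Ext^*_Y(G_S,G_{S'})=\Ext^*_{X^\vee}(\bar G_S,\bar G_{S'}).
\end{equation}

\begin{prop}\label{mckay}
There is a bijection $\rho\mapsto B_\rho$ from the irreducible representations of $\Gamma$ to the simple objects of $\cB$, such that
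\begin{equation}\label{top}
\Hom(G,B_\rho)\simeq\Hom_\Gamma(\bar G|_p,\rho)
\end{equation}
naturally in projective germs $G$. Moreover $\chi(B_\rho,B_{\rho'})=\chi([p,\rho],[p,\rho'])$.
\end{prop}

\begin{proof}
By Lemma \ref{hull}, a projective germ is a sum of projective germs $Q_\rho$ with hulls $\cO\otimes\rho$, where $\rho$ is irreducible. The ring $\End Q_\rho$ is local with residue field $\C$. We do not yet know that every $\rho$ occurs.

We first note a lifting property. Let $Q$ be projective, let $B$ be a sum of distinct simple objects, and let $\phi:Q\to B$ have all components nonzero. Since $f_1,f_2$ act as zero on $B$, the map $\phi$ factors through an epimorphism $Q\otimes\Kos\to B$ in $\cB$. For projective $G$, the functor $\Hom(G,\cdot)$ is exact on $\cB$, and $\Hom(G,Q\otimes\Kos)$ is a quotient of $\Hom(G,Q)$. So $\Hom(G,Q)\to\Hom(G,B)$ is onto.

Take $G=Q=Q_\rho$. Since $Q_\rho$ maps to $\cO_y$, it maps to some simple object $B_\rho$. This object is unique, because a cyclic module over a local ring is indecomposable. The module $\Hom(Q_\rho,B_\rho)$ is generated by each nonzero element, so it has dimension one. If $B_\rho=B_{\rho'}$, lifting gives maps $Q_\rho\to Q_{\rho'}\to Q_\rho$ whose composite fixes $\phi$. The composite is then a unit, so $\rho=\rho'$. Both sides of (\ref{top}) are quotients of $\Hom(G,Q_\rho)$, and checking on $G=Q_{\rho'}$ shows that they are the same quotient.

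To reach all simple objects we imitate Auslander's fundamental sequence \cite{Auslander}. Put $Q=Q_\rho$, $B=B_\rho$, and form the triangle $C\to Q\to B$. Then
\[
\Ext^1(C,Q)=\Ext^2(B,Q)=\Hom(Q,B)^*=\C .
\]
Let $Q\to Q'\to C$ be the nonsplit extension. For simple $B'$, the groups $\Ext^i(C,B')$ equal $\Ext^{i+1}(B,B')$ for $i=0,1$ and vanish otherwise. The connecting map $\Hom(Q,B')\to\Ext^2(B,B')$ is bijective by Serre duality. Hence
\begin{equation}\label{neighbours}
\RHom(Q',B')=\Ext^1(B,B'),\quad\text{placed in degree zero}.
\end{equation}
Since $\cB$ contains the $\cO_y$, this shows that $Q'$ is a bundle, and it is projective. So any simple $B'$ with $\Ext^1(B_\rho,B')\ne0$ is some $B_{\rho'}$.

The category $D_p$ has no orthogonal decomposition, since the indecomposable sheaf $\cO_{Z_p}$ maps to every $\cO_y$ in it. Therefore every simple object is a $B_\rho$. Their number is the rank of the Grothendieck group of $D_p$, which is one more than the number of curves in $Z_p$. By the McKay correspondence, every $\rho$ occurs.

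Finally, for projective $G$ the sequence
\[
0\to\Hom(G,Q)\to\Hom(G,Q')\to\Hom(G,Q)\to\Hom(G,B)\to0
\]
is exact. Letting $G$ run through all the $Q_{\rho'}$, we see that $\bar Q\to\bar Q'\to\bar Q$ resolves $\cO_p\otimes\rho$. Computing $\chi([p,\rho],[p,\rho'])$ from this resolution, with (\ref{top}) and (\ref{neighbours}), gives $2\delta_{\rho\rho'}-\dim\Ext^1(B_\rho,B_{\rho'})$ as required.
\end{proof}

For $\tau\in M$ the same statements hold trivially, with $B=\cO_\tau$. So the null objects are exactly
\[
S_{\tau,\rho}=\Phi^{-1}(B_\rho)[-2],\qquad \tau\in X^\vee,\quad\rho\text{ an irreducible representation of }\Gamma_\tau ,
\]
and these are pairwise non-isomorphic.

\subsection{The universal connection and the double dual}\label{universal}

The $P_\tau$ with $\tau\in M$ form a holomorphic bundle on $X\times M$. By Lemma \ref{hull}, the hulls of the $\tE|_x$ form a holomorphic bundle on $X^\circ\times X^\vee$. Both agree with $\tE$ on $X^\circ\times M$. They glue to a bundle
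\[
\cE\to(X\times X^\vee)\setminus(\Sigma\times\Sigma^\vee).
\]
By Proposition \ref{null}, its slices $\cE|_\tau$ for $\tau\in M$ and $\cE|_x$ for $x\in X^\circ$ are irreducible. Our metric on $\det\cE$ is smooth.

\begin{thm}\label{dual}
The bundle $\cE$ has a smooth Hermitian metric whose Chern connection is triholomorphic. The $L^2$ hyperk\"ahler structure of $M$ is $(g^\vee,\omega_i^\vee)$. In particular the metric completion of $M$ is the K3 orbifold $X^\vee$.
\end{thm}

\begin{proof}
On $X\times M$ let $h$ be the metric which is projectively ASD along $X$ and has the given determinant. On $X^\circ\times X^\vee$ let $h'$ be defined in the same way along $X^\vee$. Both are smooth, by the existence and smooth dependence in Corollary \ref{HK}; for projectively ASD metrics that proof needs no assumption on the twist. The point is to show $h=h'$.

Let $h_t$ be the metric on $\tE$ which is projectively ASD for $g_t$ along $\tX$, rescaled over $X^\circ\times M$ to have the given determinant. Its trace-free curvature is triholomorphic. So it is also projectively ASD for $g_t^\vee$ along $Y$. On the slices in both directions, $\|\Theta_0\|_{L^2}$ is a topological constant.

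Lemma \ref{convergence} on $X$, applied to arbitrary sequences $t_k\to0$ and $\tau_k\to\tau\in M$, shows that $h_t\to h$ locally uniformly on $X^\circ\times M$. The same Lemma on $X^\vee$ shows that $h_t\to h'$. So $h=h'$, and we have a smooth metric on all of $\cE$. The mean curvature of $h_t$ for $g_t\oplus g_t^\vee$ is a scalar fixed by the determinant. By (F3) the convergence is locally smooth. Hence $\Theta_0$ is triholomorphic in the limit. The trace of the curvature is an ASD form pulled back from $X$, so it is triholomorphic too.

By Lemma \ref{families}, $\omega_i^{L^2}=c\,\omega_i^\vee$. To find the class of (\ref{fibreintegral}) in $H^2(M)$, replace $\omega_i$ by a cohomologous form with compact support in $X^\circ$. The class then depends only on the projective bundle over $X^\circ\times M$. So it is the restriction of $\mu\pi^*[\omega_i]=\varpi^*[\omega_i^\vee]$. This is nonzero in $H^2(M,\mathbb{R})=H^2(X^\vee,\mathbb{R})$, so $c=1$.
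\end{proof}

We call $X^\vee$ the \textbf{Mukai dual}. It does not depend on the choices made. By Lemma \ref{families} and removal of singularities, $\cE$ is unique up to tensoring by a twisted rank one instanton on $X^\vee$. This ambiguity affects none of our statements.

\begin{thm}\label{doubledual}
The map $x\mapsto\cE^*|_x$ is a hyperk\"ahler isometry from $X^\circ$ onto a component of the moduli space of irreducible instantons on $X^\vee$.
\end{thm}

\begin{proof}
We have $\cE^*|_x=\bar G_{[x]}$. By (\ref{parseval}) these instantons are pairwise distinct and lie in a four-dimensional component $M'$. Apply Lemma \ref{families} with the factors exchanged. As in the last proof, the pulled back $L^2$ forms have classes $\mu^T\mu\pi^*[\omega_i]=\pi^*[\omega_i]$. So $X^\circ\to M'$ is an injective local hyperk\"ahler isometry.

By Theorem \ref{dual} for $X^\vee$, the space $M'$ is the regular part of a K3 orbifold $X^{\vee\vee}$ of the same volume. Our map extends continuously to $X\to X^{\vee\vee}$. The image is compact and has full volume, so it is everything. Thus $X^\circ$ has finite complement in $X^{\vee\vee}$, and the completions are isometric. Singular points are those of volume density less than one, so $X^\circ=M'$.
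\end{proof}

From now on every statement about $(X,X^\vee,\cE)$ applies equally to $(X^\vee,X,\cE^*)$. We refer to this as \textbf{symmetry}.

For $\tau\in X^\vee$, the ASD connection $\cE|_\tau$ over $X^\circ$ has finite energy by Fatou's lemma, so it extends to an instanton on $X$. It decomposes under $\Gamma_\tau$ as
\[
\cE|_\tau=\bigoplus_\rho E_{\tau,\rho}\otimes\rho^*,\qquad E_{\tau,\rho}=(\cE|_\tau\otimes\rho)^{\Gamma_\tau}.
\]

\begin{prop}\label{waves}
If $E_{\tau,\rho}\neq0$ then $S_{\tau,\rho}\simeq E_{\tau,\rho}$. Otherwise $S_{\tau,\rho}$ is supported at a point of $\Sigma$. So the nonzero $E_{\tau,\rho}$ are irreducible and pairwise non-isomorphic, and they are exactly the null irreducible instantons.
\end{prop}

\begin{proof}
Over $X^\circ$ we have $S_{\tau,\rho}=Rp_*(\tE\otimes B_\rho)$. This is the bundle with fibres $\Hom(G_{[x]},B_\rho)$, which (\ref{top}) identifies with $E_{\tau,\rho}|_x$. The identification is holomorphic in $x$, since it is natural and the family of germs $G_{[x]}$ is locally constant. Now use Lemma \ref{simples} and Hartogs' theorem.
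\end{proof}

\section{The Nahm transform on K3 orbifolds}\label{ch4}

Section \ref{transform} extends the Nahm transform across the singular points, and Section \ref{inverse} proves \textbf{Fourier inversion}. Section \ref{metrics} compares the $L^2$ metrics. Section \ref{ideal} shows that bubbles turn into direct summands, which gives the extension to \textbf{ideal instantons}.

\subsection{The Nahm transform}\label{transform}

Let $F$ be an instanton on $X$. For $\tau\in M$, let $D^\pm_\tau$ be the Dirac operators on $S^\pm\otimes\cE^*|_\tau\otimes F$. The bundle $S^+$ is trivial as a bundle with connection, and $D^-_\tau D^+_\tau=\nabla^*\nabla$. So $\ker D_\tau^+=0$ unless $\cE|_\tau$ is a summand of $F$. Away from these finitely many $\tau$, the spaces $\ker D^-_\tau$ form a bundle $\hat F$ of rank $-\chi(E,F)$. It carries the $L^2$ metric $\hat h$ and the connection $P\hat d$. Here $\hat d$ is induced by the universal connection along $M$, and $P$ is the $L^2$ projection. This is the \textbf{Nahm transform}.

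In each complex structure, $\hat F$ is the holomorphic bundle $R^1p_*(\cE^*\otimes F)$, and $P\hat d$ is the Chern connection of $\hat h$ (\cf \cite{DK}, Section 3.2). So it is ASD. Li's spinor proof of this fact (\cite{Li}, Section 4.1) is local on $M$ and applies as well.

\begin{thm}\label{nahm}
If $F$ is irreducible and not null, then $\hat F$ extends to an irreducible instanton on $X^\vee$, with holomorphic bundle $\bar G_F$.
\end{thm}

\begin{proof}
Since $\Psi$ is an equivalence in families, $\hat F=\bar G_F$ holomorphically over $M$. By Proposition \ref{null} and Corollary \ref{HK}, $\bar G_F$ has an irreducible instanton metric $h_0$. We must compare $\hat h$ with $h_0$ near $p\in\Sigma^\vee$, bearing in mind that $\cE$ may be singular on $\Sigma\times\{p\}$. Let $B$ be a chart at $p$ with holomorphic coordinates $\tau_1,\tau_2$.

The bundle $\cE^*\otimes F$ extends to a coherent reflexive sheaf on $X\times B$, by taking the hull of $\tE$ in both factors. Its local holomorphic sections $s$ are locally bounded. Indeed, let $U$ be a small ball around a point of $\Sigma$. For $\tau\ne0$ the function $|s|^2$ is subharmonic on $U\times\{\tau\}$. It is uniformly bounded on $\partial U\times\{\tau\}$ for small $\tau$, by Theorem \ref{dual}.

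The sheaf $\mathcal R=R^1p_*(\cE^*\otimes F)$ is coherent on $B$, and $\mathcal R^{**}=\bar G_F$. A germ of a section of $\mathcal R$ is represented by a \v{C}ech cocycle. Using a partition of unity on $X$, it is also represented by a uniformly bounded family of $(0,1)$-forms. Harmonic projection decreases the $L^2$ norm, so the section has bounded $\hat h$-norm.

The cokernel of $\mathcal R\to\mathcal R^{**}$ is killed by $\tau_1^N$ and $\tau_2^N$ for some $N$. Therefore the identity map $f:(\bar G_F,h_0)\to(\hat F,\hat h)$ satisfies $|f|\le C|\tau|^{-N}$.

Both connections are ASD, so $\log|f|$ is subharmonic on $M$. Its upper bound is $o(|\tau|^{-2})$, so comparison with the Green function shows that it is bounded above. Then $|f|^2$ extends to a subharmonic function on the compact orbifold $X^\vee$, and is constant. The Bochner formula gives $\nabla f=0$. So $\hat h$ is a constant multiple of $h_0$.
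\end{proof}

\subsection{The inverse Nahm transform}\label{inverse}

The \textbf{inverse Nahm transform} $\check V$ of an instanton $V$ on $X^\vee$ is defined by symmetry, using the Dirac operators coupled to $\cE|_x\otimes V$.

\begin{thm}\label{inversion}
(Fourier inversion) The Nahm transform is a bijection between the non-null irreducible instantons on $X$ and those on $X^\vee$. Its inverse is the inverse Nahm transform.
\end{thm}

\begin{proof}
Let $V=\hat F$. By (\ref{parseval}), $\chi(\cE^*|_x,V)=\chi([x],F)=-\rk F$. So $V$ is not null, and $\check V$ is an irreducible instanton on $X$ by Theorem \ref{nahm} and symmetry.

By Lemma \ref{hull}, the bundles $\cE\otimes\bar G_F$ on $X^\circ\times X^\vee$ and $\tE\otimes G_F$ on $X^\circ\times Y$ have the same derived direct image on $X^\circ\times|X^\vee|$. So over $X^\circ$ there are natural holomorphic isomorphisms
\[
\check V=R^1p_*(\cE\otimes\bar G_F)=R^1p_*(\tE\otimes G_F)=\Phi^{-1}\Phi(F)=F .
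\]
The composite extends over $X$ by Hartogs' theorem. It is a holomorphic section of an ASD bundle on a compact orbifold, so it is parallel. Since $F$ is irreducible, a positive multiple of it is unitary. The other composition is handled by symmetry.
\end{proof}

\subsection{Comparing the $L^2$ metrics}\label{metrics}

\begin{thm}\label{isometry}
The bijection in Theorem \ref{inversion} is an isometry of hyperk\"ahler manifolds.
\end{thm}

\begin{proof}
By Lemma \ref{hull}, the assignment $S\mapsto\bar G_S$ takes holomorphic families to holomorphic families. Viewing first order deformations as self-extensions, we see that its differential is (\ref{parseval}) in degree one. The Nahm transform does not depend on the complex structure, so it is holomorphic for every generic one. Hence it is a triholomorphic diffeomorphism.

Let $t_X:\Ext^2(S,S)\to\C$ be the Serre trace defined by $\sigma=\omega_2+\sqrt{-1}\omega_3$, and define $t_{X^\vee}$ likewise. For bundles, (\ref{L2}) reads
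\begin{equation}\label{symplectic}
\sigma^{L^2}(a,b)=-\frac1{4\pi^2}t_X(a\circ b).
\end{equation}
For non-null $S$ the space $\Ext^2(S,S)$ is a line, so $t_{X^\vee}=c_S\,t_X$ under (\ref{parseval}). Choose $a\in\Ext^1(F,[x])$ and $b\in\Ext^1([x],F)$ with $t_X(b\circ a)\ne0$. Both traces are graded symmetric, so $c_F=c_{[x]}$. Call this number $c$. Since $\sigma^{L^2}(a,I_2a)=|a|^2$, the transform multiplies the metric by $|c|$.

We have $\Ext^1([x],[x])=T_xX$, and
\[
|t_X(u\circ u')|=4\pi^2\lambda\,|\sigma(u,u')| .
\]
Here $\lambda>0$ is a universal constant, because the trace on a skyscraper sheaf is computed in local coordinates with $\sigma=dz_1\wedge dz_2$. By Theorem \ref{doubledual} and (\ref{symplectic}) on $X^\vee$, we get $|c|\lambda=1$. So the Nahm transform multiplies the metric by $\lambda^{-1}$. By symmetry its inverse does the same. Hence it is an isometry.
\end{proof}

\subsection{Ideal instantons}\label{ideal}

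An \textbf{ideal instanton} is a finite formal sum of simple objects of $\cA$. Equivalently, it is an expression $F+\sum_x[x,W_x]$. The \textbf{bundle part} $F$ is an instanton, possibly of rank zero, and each $W_x$ is a representation of $\Gamma_x$. The Appendix defines convergence, which on a smooth K3 surface is the usual Uhlenbeck convergence.

Extend the Nahm transform additively by
\[
\hat S=\bar G_S\quad\text{if $S$ is not null},\qquad \hat S_{\tau,\rho}=[\tau,\rho].
\]
If $[x,\rho]$ is not null, its transform is the instanton $(\cE^*|_x\otimes\rho)^{\Gamma_x}$, as one sees by restricting to $M$. By Proposition \ref{waves} and symmetry, these run exactly once through the null irreducible instantons on $X^\vee$. With Theorem \ref{inversion}, this shows that the extended transform is a bijection. It preserves $\chi$, by (\ref{parseval}) and Proposition \ref{mckay}.

\begin{prop}\label{bubbles}
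Let non-null irreducible instantons $F_k$ converge to $F+\sum[x,W_x]$. Then the bundle part of any limit of $\hat F_k$ is, away from a finite set,
\[
V=\hat F\oplus\bigoplus_x(\cE^*|_x\otimes W_x)^{\Gamma_x},
\]
where $\hat F$ is the bundle of harmonic spinors from Section \ref{transform}.
\end{prop}

\begin{proof}
All estimates below are uniform for $\tau$ in compact subsets of $M$ on which $\cE|_\tau$ is not a summand of $F$. Let $P_k$ be the projection to $\hat F_k$.

For large $k$, sections of $S^+\otimes\cE^*|_\tau\otimes F_k$ satisfy $\|s\|_{L^4}\le C\|\nabla s\|_{L^2}=C\|D^+s\|_{L^2}$. Otherwise the Kato and Sobolev inequalities would give sections with $\|s\|_{L^2}=1$, $\|\nabla s\|_{L^2}\to0$ and bounded $L^4$ norm. These cannot concentrate at points, so a subsequence would converge to a nonzero parallel section coupled to $F$. Writing $(1-P_k)\psi=D^+s$ and pairing with $\psi$, we deduce
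\begin{equation}\label{projection}
\|(1-P_k)\psi\|_{L^2}\le C\|D^-\psi\|_{L^{4/3}} .
\end{equation}
The commutator $[D^-,\hat d]$ is Clifford multiplication by the bounded form $\Omega$. So (\ref{projection}) also bounds the covariant derivative $\nabla P_k$ along $M$.

We define maps $J_k$ from $V$ to negative spinors coupled to $\cE^*|_\tau\otimes F_k$. On $\hat F$ put $J_k\psi=\zeta_k\psi$. Here $\zeta_k$ cuts off at distance $r_k$ from the finitely many points where convergence fails, and $r_k\to0$ so slowly that the connections converge uniformly on its support. On the other summands put
\[
J_k(e\otimes w)=\zeta\,\tilde e\otimes w_k .
\]
Here $\zeta$ is a fixed radial cutoff equal to one near $x$, the section $\tilde e$ extends $e$ by radial parallel transport, and $w_k$ is the concentrating harmonic spinor corresponding to $w$ in Lemma A(1).

We have $\|d\zeta_k\|_{L^{4/3}}\to0$ and $\|w_k\|_{L^{4/3}}\to0$, while $\psi$ and $\nabla\tilde e$ are bounded. It follows that
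\[
J_k^*J_k\to1,\qquad \|D^-J_k\|_{L^{4/3}}\to0 .
\]
By (\ref{projection}), $(1-P_k)J_k\to0$. By Lemma A(2), $\rk V=\rk\hat F_k$. So $\phi_k=P_kJ_k:V\to\hat F_k$ is an asymptotically unitary isomorphism.

Next we differentiate along $M$. On $\hat F$ we have $(\nabla J_k)\psi=\zeta_k(1-P)\hat d\psi$, which is bounded and asymptotically orthogonal to the image of $J_k$. On the other summands, differentiation commutes with $e\mapsto\tilde e$ up to an error which vanishes at $x$, so $\nabla J_k\to0$ in $L^2$. Since $P_k(\nabla P_k)P_k=0$, we have
\[
\nabla\phi_k=P_k\nabla J_k+P_k(\nabla P_k)(1-P_k)J_k .
\]
Hence $\phi_k^*\nabla\phi_k\to0$, and so $\nabla\phi_k\to0$. By Arzel\`a-Ascoli, a subsequence of $\phi_k$ converges off a finite set to a parallel unitary isomorphism from $V$ to the limit of $\hat F_k$.
\end{proof}

\begin{thm}\label{homeo}
A sequence of ideal instantons $\xi_k$ on $X$ converges to $\xi$ if and only if $\hat\xi_k$ converges to $\hat\xi$. Thus the extended Nahm transform is a homeomorphism. In particular the isometries of Theorem \ref{isometry} extend to homeomorphisms of Uhlenbeck compactifications.
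\end{thm}

\begin{proof}
Since $\chi$ is preserved, $\rk\hat S=-\chi(E,S)$ and $\rk S=-\chi(\cE^*|_x,\hat S)$. By Lemma A(2) and (3), a sequence of simple objects $S_k$ has a convergent subsequence if and only if $\hat S_k$ has one. By additivity, it suffices to show that $S_k\to\xi$ and $\hat S_k\to\eta$ imply $\eta=\hat\xi$. We may pass to subsequences.

First we show that $\eta$ and $\hat\xi$ have the same bundle part. For a constant sequence there is nothing to prove. If the $S_k$ are non-null instantons, this is Proposition \ref{bubbles}. If they are null instantons, then $\chi(E,\xi)=0$, so all terms of $\xi$ are null and both bundle parts vanish. If $S_k=[x_k]$ with $x_k\to x$, then $\xi=[x,\C\Gamma_x]$. In this case $\hat S_k$ converges over $M$ to $\cE^*|_x=(\cE^*|_x\otimes\C\Gamma_x)^{\Gamma_x}$, as required.

By symmetry, $\xi$ and the preimage of $\eta$ have the same bundle part. So $\delta=\eta-\hat\xi$ is an integer combination of those $[\tau,\rho]$ for which $E_{\tau,\rho}=0$. For each $\tau$, these $\rho$ form a proper subset of the irreducible representations, because $\cE|_\tau\ne0$. The matrix $\chi([\tau,\rho],[\tau,\rho'])$ is the affine Cartan matrix of $\Gamma_\tau$, and its proper principal submatrices are positive definite. So it is enough to show that $\chi(\delta,\cdot)=0$. For any simple $T$ and large $k$, Lemma A(2) gives
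\[
\chi(\eta,\hat T)=\chi(\hat S_k,\hat T)=\chi(S_k,T)=\chi(\xi,T)=\chi(\hat\xi,\hat T).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}. As an application we describe the ends of $M$.

\begin{cor}\label{ends}
The orbifold $X^\vee$ is the Uhlenbeck compactification of $M$. As $\tau\in M$ tends to $p\in\Sigma^\vee$, the instanton $\cE|_\tau$ converges to $\sum_\rho(\dim\rho)\,S_{p,\rho}$. Some sequence in $M$ bubbles at $q\in X$ if and only if $E|_q$ omits an irreducible representation of $\Gamma_q$. In that case the universal connection does not extend over all of $\Sigma\times\Sigma^\vee$.
\end{cor}

\begin{proof}
Apply Theorem \ref{homeo} to $[\tau]\to[p,\C\Gamma_p]$. Every null object occurs in one of these limits, and $[q,\rho']$ is null exactly when $\rho'$ does not occur in $E|_q$.
\end{proof}

\section*{Appendix: bubbles on orbifolds}

At an orbifold point, the charge of a bubble is naturally a representation. We record the definition and the standard properties used above.

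Let instantons $F_k$ of bounded energy converge to $F$ away from a finite set. Let $x$ be a point of this set, and take a small ball in the chart at $x$. Extend the metric and the connection of $F$ equivariantly from this ball to $S^4$. After rescaling, we can arrange that they are close to a fixed conformally round metric and to the product connection on $S^4\times F|_x$. The coupled Dirac operator is then invertible. Now replace $F$ by $F_k$ inside the ball, interpolating near the boundary. Let $D_k^\pm$ be the resulting Dirac operators on $S^4$.

The equivariant index $\ker D_k^--\ker D_k^+$ does not depend on the choices for large $k$. If it is eventually equal to $W_x$ for each $x$, we say that $F_k$ \textbf{converges} to $F+\sum[x,W_x]$. By the index theorem, $\dim W_x$ is the charge lost in the chart.

We also declare that $[x_k]\to[x,\C\Gamma_x]$ when regular points $x_k$ tend to $x$, and that constant sequences converge. In general, $\xi_k\to\xi$ means the following: every subsequence has a further subsequence which is a sum of a fixed number of convergent sequences of simple objects, whose limits add up to $\xi$. A set of ideal instantons is closed if it contains the limits of its convergent sequences.

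\begin{lemA}
\begin{enumerate}
\item For large $k$ we have $\ker D_k^+=0$, so we may identify $W_x$ with $\ker D_k^-$ unitarily and equivariantly. Any $w_k\in\ker D_k^-$ of unit $L^2$ norm tend to zero smoothly away from $x$, and hence in $L^{4/3}$.
\item If $\xi_k\to\xi$, then $\chi(\xi_k,T)=\chi(\xi,T)$ for each simple $T$ and all large $k$.
\item A sequence of simple objects with bounded rank and bounded $\chi(E,\cdot)$ has a convergent subsequence.
\end{enumerate}
\end{lemA}

\begin{proof}
A limit of unit harmonic spinors is an $L^2$ harmonic spinor on $S^4\setminus\{x\}$. The singularity is removable, so the limit is zero by invertibility. For positive spinors, the self-dual curvature is bounded. The Weitzenb\"ock formula and the Kato and Sobolev inequalities then give an $L^4$ bound, which rules out concentration. This proves (1).

For (2), the Koszul resolution gives
\[
\chi(T,[x,W])=-\dim\Hom_{\Gamma_x}(T|_x,W),\qquad
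\chi([x,W],[x,\rho])=\langle(2-\C^2)W,\rho\rangle
\]
for a bundle $T$, where the bracket is the inner product of characters. This settles sequences of points. For a sequence of instantons and a bundle $T$, the claim is the excision property of the index. For $T=[x,\rho]$, it follows from the identity of characters
\[
F_k|_x-F|_x=(\C^2-2)\,W_x .
\]
This is the Atiyah-Bott fixed point formula on $S^4$, where each nontrivial element of $\Gamma_x$ fixes only the two poles.

For (3), the orbifold index theorem gives
\[
-\chi(E,F_k)=\frac1{8\pi^2}\|\Theta_{E^*\otimes F_k}\|^2_{L^2}+O(\rk F_k).
\]
So the energies are bounded and Uhlenbeck compactness applies. By (1), there are only finitely many possibilities for each $W_x$. For point objects the claim follows from the compactness of $X$.
\end{proof}

\end{document}
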